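# Distributed Zero-Knowledge Certification Against Coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider distributed non-interactive zero-knowledge proofs, in which a prover gives a certificate to every node of a network and the nodes check a property of the network in one round of communication. A coalition of nodes, whose location is unknown to the prover, should learn nothing beyond its own local data. Grilo, Paz and Perry gave protocols for coloring and triangle-freeness that are secure against one node, and asked for protocols secure against coalitions.

We show that the threshold on $\kappa$-vertex-connected networks is exactly $2\kappa-1$ nodes. For achievability, every property in NP has a perfect zero-knowledge proof against coalitions of this size, without cryptographic assumptions. With negligible statistical error, colorability with a constant number of colors needs certificates of only $\mathrm{poly}(t,\log n)$ bits against $t\le 2\kappa-1$ nodes, and every proof labeling scheme can be converted with polynomial overhead. Triangle-freeness needs no connectivity condition. For the converse, a cut-and-paste argument rules out coalitions of $2\kappa$ nodes, already for 3-colorability when $\kappa\ge2$.

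## I. Introduction

Distributed certification allows a network to check a claim about itself with very little communication [1], [2]. An untrusted prover assigns certificates to the nodes, and each node compares its certificate with those of its neighbors. The certificates usually contain colors, distances or spanning trees, and so they reveal much more than the truth of the claim. This matters when the nodes belong to different operators. Since one operator may own several nodes, privacy should hold against groups of nodes.

We work in the non-interactive model of Grilo, Paz and Perry [4]. The prover sends one message to each node, the nodes draw a shared random string, and they communicate for one round. A coalition must be able to simulate everything it sees from the identifiers, inputs and neighbor lists of its own members. Both the witness and the rest of the topology are therefore hidden.

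Distributed zero knowledge was introduced by Bick, Kol and Oshman [3], whose definition includes a coalition size. They gave protocols for 3-colorability and spanning trees. They also gave a compiler for proof labeling schemes, whose guarantee is relative to a simulator that may itself communicate over the network. The protocols of [4] for 3-colorability and triangle-freeness have a simulator that does not communicate, but they protect against a single node. The same paper handles all of NP and arbitrary coalitions in the random oracle model. More recently, Jauregui and Miyamoto [5] obtained statistical zero knowledge for individual nodes from a sumcheck protocol with many rounds. Protocols for coloring and triangle-freeness against coalitions are posed as an open problem in [4, Section 1.4].

This paper gives such protocols and determines how large the coalition can be. The answer, $2\kappa-1$, is about twice the classical limit $\kappa-1$ for private transmission in a $\kappa$-connected network [6]. Owning a vertex cut does not help the coalition here. It has to own both ends of every edge crossing some cut.

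Our construction uses several known tools:

- Checks inside a neighborhood use the fully linear proofs of Boneh et al. [7], shared among the neighbors as in [4].
- Global sums are protected by edge masks that cancel in the total, as in [8].
- A hidden committee holds Shamir shares [9] of the global witness and checks it by the multiplication rule of [10], in the manner of [11].
- Short certificates come from masking all labels with combinations of a few common keys, as in secure network coding [12]. The combinations are taken over the integers, so that they can be removed after ordinary summation. Integer masks were used for this purpose in relay networks by Lee and Khisti [13]. Ours come from the superimposed codes of [14].

Section II defines the model and Section III states the results. Section IV outlines the protocols, whose full analysis is in Appendix A. Section V proves the converse, and Section VI lists what remains open.

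We write $[i:j]=\{i,\dots,j\}$ and $x_T=(x_v:v\in T)$. The set of neighbors of $v$ is $\Gamma(v)$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. The *interior* of a node set $T$ is $T^\circ=\{v:\Gamma[v]\subseteq T\}$. Distances between distributions are in total variation. Algorithms may draw uniform elements of finite ranges.

## II. Model

The network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes, maximum degree $\Delta$ and vertex connectivity $\kappa(G)$. Nodes have distinct identifiers in $[1:N]$, where $N=n^{O(1)}$, and we identify a node with its identifier. The values $n$ and $N$ are public. The *local data* $X_v$ consist of $v$, the list $\Gamma(v)$, and an input of polynomial length. A *language* $\mathcal L$ is a set of configurations $(X_v)_{v\in V}$.

A *protocol* has three steps.

1. The prover, who knows the configuration, gives each node $v$ a certificate $\sigma_v$.
2. A shared random string $\rho$ is drawn independently of the certificates. Each node $v$ sends each neighbor a message computed from $(X_v,\sigma_v,\rho)$.
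3. Each node accepts or rejects.

On configurations in $\mathcal L$, the honest randomized prover must make all nodes accept with probability one. The *soundness error* is the largest probability that all nodes accept a configuration outside $\mathcal L$, over all certificates. All our protocols have soundness error at most $1/n$.

The *view* of a coalition $T\subseteq V$ consists of $X_T$, $\sigma_T$, $\rho$ and the messages received by $T$. A protocol is *$\varepsilon$-zero-knowledge* against a class of coalitions if one simulator, given only $X_T$ and the public parameters, reproduces the view within distance $\varepsilon$. This is required for every configuration in $\mathcal L$ and every $T$ in the class. The case $\varepsilon=0$ is called *perfect*. All our simulators run in polynomial time.

We call $T$ *admissible* if $T\ne V$ and $|T|\le 2\kappa(G)-1$.

*Remark 1:* The messages of honest nodes do not depend on anything that $T$ sends. The definition therefore covers coalitions that deviate from the protocol. As in [4], the verdicts of honest nodes are not part of the view.

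*Remark 2:* Our verifiers are not told $\kappa(G)$, and soundness holds on every connected graph. Connectivity is used only for privacy.

## III. Main Result

For comparison, we recall the results for one node from [4, Theorems 1 and 2].

**Theorem 1 ([4]).** *Against a single node, 3-colorability has a perfect zero-knowledge protocol with certificates and messages of $O(\log n)$ bits. For $3\le\alpha\le\sqrt n$, triangle-freeness has one with certificates of $O(\frac n\alpha\log n)$ bits and messages of $O(\alpha\log n)$ bits.*

Our main theorem gives the exact threshold for coalitions.

**Theorem 2.**

*(a) Every language in NP has a protocol with certificates of $\mathrm{poly}(n)$ bits and messages of $O(\log n)$ bits that is perfect zero-knowledge against all admissible coalitions.*

*(b) Let $\kappa\ge2$. If a protocol for 3-colorability is $\varepsilon$-zero-knowledge against coalitions of $2\kappa$ nodes on $\kappa$-connected graphs, then its soundness error is at least $1-2\varepsilon$. For $\kappa=1$, the same holds for the property of containing a triangle.*

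Part (b) places no limit on the sizes of certificates and messages, or on the running time of the simulator. Taking $\kappa=2$ shows that no protocol for 3-colorability resists four nodes on all graphs.

The same threshold can be reached with short certificates. A *proof labeling scheme of size $s$* is a Boolean circuit with $s$ gates, inputs included, that reads $X_v$, a label for $v$, and the labels of the neighbors of $v$. A configuration belongs to its language if some labeling makes the circuit accept at every node.

**Theorem 3.** *For all $t,k\ge1$, the following languages have protocols that are $2^{-k}$-zero-knowledge against all admissible coalitions of at most $t$ nodes.*

*(a) $r$-colorability, for $r\le n$, with certificates of $\mathrm{poly}(t,r,k,\log n)$ bits and messages of $O(k+\log n)$ bits, whatever the degrees.*

*(b) The language of any proof labeling scheme of size $s$, with certificates of $\mathrm{poly}(t,s,k,\log n)$ bits and messages of $O(k+\log(ns))$ bits.*

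For example, $k=\log^2 n$ gives negligible error for 3-colorability, with polylogarithmic certificates against polylogarithmically many nodes. Triangle-freeness needs no condition on the graph.

**Theorem 4.** *For all $t\ge1$ and $\alpha\in[1:N]$, triangle-freeness has a protocol with certificates of $O(t(N/\alpha+\alpha)\log n)$ bits and messages of $O(\alpha\log n)$ bits. It is perfect zero-knowledge against all coalitions of at most $t$ nodes on every connected graph.*

When $N=O(n)$, this is the trade-off of Theorem 1 with an extra factor $t$ in the certificates.

## IV. Achievability

We describe three layers, each built on the previous one. Appendix A contains the precise constructions.

### A. Special case of a check inside one neighborhood

Suppose that $v$ must check quadratic equations involving a private witness and a sum of vectors supplied by the nodes of $\Gamma[v]$. The prover splits the witness and a fully linear proof into additive shares, one for each node of $\Gamma[v]$. Each neighbor sends $v$ a short linear function of its share, determined by $\rho$.

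If even one node of $\Gamma[v]$ is honest, the coalition learns only that the check succeeds. Witnesses are thus exposed only at the interior nodes $T^\circ$. This layer alone gives Theorem 4.

### B. General case of a global check

To certify that hidden vectors $b_v$ sum to zero, the prover supplies a uniformly random flow whose divergence at each $v$ is $b_v$. Each neighborhood checks its own equation as above. The coalition sees the total flow on an edge only if it owns both ends. For an admissible coalition, the other edges connect all nodes outside $T^\circ$, so the flow reveals only the vectors $b_v$ with $v\in T^\circ$.

Those vectors must also be harmless. We give Shamir shares of the global witness to a randomly placed committee of neighborhoods. The validity of the witness then becomes a zero-sum condition on local functions of the shares. An admissible coalition has fewer than $|T|/2$ interior nodes, so it sees too few shares to learn anything. This gives Theorem 2(a).

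### C. General case with short certificates

A coloring is too long to give to the committee. Instead, node $u$ receives its label plus an integer combination of a few common keys $K$, chosen so that any $t$ masked labels look like noise.

Now regard $K$ as unknown. The sum of the squares of all local constraints is a polynomial of degree four in $K$. It has few coefficients, and each is a sum of terms computed inside neighborhoods. At the true keys all masks cancel and the polynomial vanishes. Conversely, any integer zero gives a valid labeling, because the summands are nonnegative. The committee therefore needs to hold only the keys and these coefficients. This gives Theorem 3.

## V. Converse

We prove Theorem 2(b) by a cut-and-paste argument, a standard method in certification [1], [2].

Let $\kappa\ge2$ and $d\ge\kappa$. Take independent sets $T_L$ and $T_R$ of $\kappa$ nodes each, join every node of $T_L$ to every node of $T_R$, and put $T=T_L\cup T_R$.

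The *left side* consists of five further sets $U_1,\dots,U_5$ of $d$ nodes each. One node of $T_L$ is joined to $U_1\cup U_2$, and the others are joined to $U_3\cup U_4$. The left side is a complete tripartite graph of one of two types:

- Type 1 has parts $U_1\cup U_3$, $\;U_2\cup U_4$, $\;U_5$.
- Type 2 has parts $U_1\cup U_3$, $\;U_2\cup U_5$, $\;U_4$.

The *right side* is built in the same way on new nodes and attached to $T_R$. Let $G_{ij}$ have type $i$ on the left and type $j$ on the right. The four graphs use the same identifiers, so $X_T$ is the same in all of them.

After deleting fewer than $\kappa$ nodes, each side remains connected, each surviving node of $T$ has a neighbor in its side, and some edge joins $T_L$ to $T_R$. Hence every $G_{ij}$ is $\kappa$-connected.

In a proper 3-coloring, the three parts of a side receive the three colors. Type 1 forces all of $T_L$ to take the color of $U_5$. Type 2 forces one node of $T_L$ to take the color of $U_4$ and the others to take the color of $U_2$. Thus $T_L$ uses exactly $i$ colors and $T_R$ uses exactly $j$. These two sets of colors must be disjoint, and the colors on the two sides can be permuted independently. Therefore
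$$G_{12},G_{21}\in\mathcal L,\qquad G_{22}\notin\mathcal L. \tag{1}$$

For $\kappa=1$, let $T$ be a single edge. Attach each end to one node of its own three-node side, which is a triangle in type 1 and a path in type 2. Then (1) holds for the property of containing a triangle.

Let $\sigma$ and $\sigma'$ be the honest certificates for $G_{21}$ and $G_{12}$. Both $\sigma_T$ and $\sigma'_T$ are within $\varepsilon$ of the same simulated distribution. We can therefore couple them so that
$$\Pr[\sigma_T=\sigma'_T]\ge1-2\varepsilon .$$
On $G_{22}$, assign $\sigma$ to the left side and to $T$, and assign $\sigma'$ to the right side.

Suppose that $\sigma_T=\sigma'_T$. For every node in the left side or in $T_L$, the local data and certificates in its closed neighborhood are those of the honest run on $G_{21}$. So it accepts. Every other node is in the same position with respect to $G_{12}$, and it also accepts. Thus $G_{22}$ is accepted with probability at least $1-2\varepsilon$, and some fixed certificates achieve this probability. ∎

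## VI. Conclusion

The largest coalition against which every NP property can be certified in zero knowledge on $\kappa$-connected networks has size $2\kappa-1$. For 3-colorability this threshold is tight for every $\kappa\ge2$ and is attained with short certificates. Triangle-freeness can be protected against any coalition on any network.

Two questions are not settled here. The first is whether 3-colorability can be protected against two or three nodes on graphs with a cut vertex. The second is whether Theorem 3 can be made perfect. We have also not optimized its polynomials, and for a single node the certificates of [4] are shorter.

## Appendix A. Proof of Theorems 2(a), 3 and 4

We first state two general theorems and two lemmas, whose proofs close the appendix. Throughout, $\mathbb F$ is a prime field of order $q>N$. A node rejects any certificate that does not have the prescribed format.

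A *local system* has two parts.

- Each node $u$ holds a label $y_u$ from a prescribed set. From $(X_u,y_u)$ it computes a *contribution* $a_{u\to v}$, a vector over $\mathbb F$, for every $v\in\Gamma[u]$. We put $a_v=\sum_{u\in\Gamma[v]}a_{u\to v}$.
- There are $M$ public equations, the same for all nodes,
$$\langle A_i(a,w),B_i(a,w)\rangle=C_i(a,w),\qquad i\in[1:M]. \tag{2}$$
Here $w\in\mathbb F^m$, the maps $A_i,B_i$ are affine with values in $\mathbb F^\alpha$, and $C_i$ is affine with values in $\mathbb F$.

A *solution* is a family $(y_v,w_v)_{v\in V}$ such that every pair $(a_v,w_v)$ satisfies (2).

**Theorem 5.** *Let $t\ge1$ and $q\ge2M(n+1)$. A local system has a protocol whose certificates consist of $y_v$ and $O(t(m+M+\alpha))$ field elements, and whose messages have $2\alpha+1$ field elements. A prover with a solution is always accepted. If there is no solution, the acceptance probability is at most $1/n$. For every solution and every $T$ with $|T|\le t$, the view of $T$ can be sampled exactly and efficiently from $(X_T,y_T,w_{T^\circ})$.*

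A *sum system* has labels $c_u$, called *tags*, and contributions $a_{u\to v}$ computed from $(X_u,c_u)$ as above. It also has a public arithmetic circuit $\Phi$ and a public list $\Psi$ of polynomials of degree at most two in unknowns $(Z,W)$. A *solution* is a pair $(c_V,W)$ such that
$$\Psi\Big(\sum_{v}\Phi(a_v),\,W\Big)=0 .$$
Its *size* $S\ge2$ bounds the bit length of a tag, the length of a contribution, the number of gates of $\Phi$, and the numbers of unknowns and monomials in $\Psi$.

**Theorem 6.** *There is an absolute constant $c_0$ with the following property. Let $1\le t\le n-1$ and $q\ge nN(tS)^{c_0}$. A sum system of size $S$ has two protocols, with messages of three field elements and with completeness and soundness as in Theorem 5. For every solution and every admissible $T$ with $|T|\le t$, the view of $T$ can be sampled efficiently from $(X_T,c_T)$*

*(a) exactly, in the first protocol, whose certificates have $\Delta\cdot\mathrm{poly}(t,S)$ field elements;*

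*(b) within distance $2nN/q$, in the second, whose certificates have $\mathrm{poly}(t,S)$ field elements.*

Let $G_T$ be the graph on $V\setminus T^\circ$ formed by the edges with at least one end outside $T$.

**Lemma 1.** *If $T$ is nonempty and admissible, then $G_T$ is connected and $|T^\circ|\le(|T|-1)/2$.*

The second lemma concerns flows. Node $u$ holds vectors $g_u=(g_{u,j})_j$ over $\mathbb F$ and scalar weights $\omega_{u,j}(v)$ for $v\in\Gamma(u)$. Define
$$\eta_{u\to v}=\sum_j\omega_{u,j}(v)\,g_{u,j},\qquad d_v=\sum_{u\in\Gamma(v)}(\eta_{u\to v}-\eta_{v\to u}).$$
Note that $\sum_v d_v=0$ always. We use two kinds of weights.

- With *edge weights*, $j$ ranges over $\Gamma(u)$ and $\eta_{u\to v}=g_{u,v}$.
- With *power weights*, $j$ ranges over $[1:t+1]$ and $\omega_{u,j}(v)=\zeta_{u,j}^{\,v}$, where $\zeta_{u,j}\in\mathbb F$ is held by $u$.

The weights are *$T$-good* if, with $g_T=0$, the remaining vectors can produce every family $(d_v)$ that sums to zero and vanishes on $T^\circ$.

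**Lemma 2.** *Let $T\ne V$ and $|T|\le t$, and let $G_T$ be connected.*

*(i) Edge weights are $T$-good.*

*(ii) Power weights with independent uniform $\zeta_{u,j}$ are $T$-good with probability at least $1-nN/q$.*

*(iii) Let the weights be both $\emptyset$-good and $T$-good, and let $\sum_v b_v=0$. If $g_V$ is uniform subject to $d_v=b_v$ for all $v$, then $g_T$ is uniform subject to the equations $d_v=b_v$ for $v\in T^\circ$. These equations involve only $g_T$.*

### A. Proof of Theorem 2(a)

Encode local data as bit strings of a fixed polynomial length. Tags lie in $[1:n]$. The vector $a_{u\to u}$ has $n$ blocks. Its block $c_u$ equals $(1,X_u)$, and its other blocks are zero. All other contributions are zero, and $\Phi$ is the identity.

The equations $\Psi$ state that every block of $Z$ begins with 1, and that the remaining entries list the local data of a configuration in $\mathcal L$. Since $\mathcal L\in\mathrm{NP}$, polynomially many quadratic equations express this, with $W$ holding the witness and the gate values of its verifier.

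In any solution each tag is used exactly once, because $q>n$. Hence $Z$ lists the true configuration, and a solution exists if and only if the configuration is in $\mathcal L$.

The honest prover takes $c_V$ to be a uniformly random bijection onto $[1:n]$. Then $c_T$ is a uniformly random injection, which the simulator can sample. Theorem 6(a), with $t=n-1$ and $q=\mathrm{poly}(n)$, completes the proof. ∎

### B. Proof of Theorem 3

We may assume $t\le n-1$.

*1) Quadratic constraints.* We first put both problems in a common form. Node $v$ has an unknown vector $\ell_v\in\mathbb Z^L$. For $v\in\Gamma(u)$, let $\ell_{u\to v}$ be a vector of at most $L$ coordinates of $\ell_u$, selected using $X_u$ and $v$. Put $\bar\ell_v=\sum_{u\in\Gamma(v)}\ell_{u\to v}$.

Node $v$ computes from $X_v$ at most $L$ polynomials $Q_{v,i}(\ell_v,\bar\ell_v)$ of degree at most two, with integer coefficients of absolute value at most $n$. They include $x(x-1)$ for every coordinate $x$ of $\ell_v$ that is used. Unused coordinates are set to zero by the honest prover and ignored. The configuration must be in $\mathcal L$ exactly when all these polynomials have a common integer zero.

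For $r$-colorability, the used coordinates form a vector in $\{0,1\}^r$, which is passed whole to every neighbor. We require its entries to sum to one and its inner product with $\bar\ell_v$ to vanish. Here $L=O(r)$.

For a proof labeling scheme, $\ell_v$ contains the label of $v$, a copy of the label of each neighbor, and the gate values of the circuit at $v$. We require the gates to be correct and the circuit to accept. The vector $\ell_{u\to v}$ is the copy held by $u$ of the label of $v$. We also require $\bar\ell_v$ to equal $|\Gamma(v)|$ times the label of $v$. Since all entries are bits, this forces every copy to be correct. Here $L=O(s)$.

*2) Integer masks.* Let $\beta=\lceil\log_2(N+1)\rceil$, and choose a prime $\nu$ with $t\beta<\nu\le2t\beta$. Associate with $u$ the polynomial over $\mathbb F_\nu$ whose coefficients are the $\beta$ binary digits of $u$. Let $h_u\in\{0,1\}^{\nu^2}$ be the indicator vector of its graph, as in [14].

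Each graph has $\nu$ points, and two distinct graphs share fewer than $\beta$ points. So if $|T|\le t$, every $u\in T$ has a position $j(u)$ at which $h_u$ is 1 and every other $h_{u'}$, $u'\in T$, is 0.

Let $R$ be the least power of two with $R\ge2^{k+1}tL$. The prover takes a solution $\ell_V$ with entries in $\{0,1\}$, draws $K$ uniformly from $[0:R-1]^{L\times\nu^2}$, and sets
$$c_u=\ell_u+Kh_u\in[0:\nu R]^L .$$

Form $K'$ by adding $\ell_u$ to column $j(u)$ of $K$, for each $u\in T$. Then $c_u=K'h_u$ for all $u\in T$. At most $tL$ entries have been shifted, each by one, so $K'$ is within distance $tL/R\le2^{-k-1}$ of $K$. Thus $c_T$ is within $2^{-k-1}$ of $(Kh_u)_{u\in T}$, which the simulator can sample.

*3) The sum system.* For arbitrary tags in $[0:\nu R]^L$, regard the entries of $K$ as indeterminates. Substitute $\ell_u=c_u-Kh_u$ and define
$$J_v(K)=\sum_iQ_{v,i}(\ell_v,\bar\ell_v)^2,\qquad J(K)=\sum_vJ_v(K).$$
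These are integer polynomials of degree at most four in $L\nu^2$ variables.

Node $u$ contributes to each neighbor $v$ the coefficients of the affine forms $\ell_{u\to v}$. In separate coordinates, it contributes to itself the coefficients of $\ell_u$ and of the polynomials $Q_{u,i}$. Thus $a_v$ lists the coefficients of $\ell_v$, $\bar\ell_v$ and $Q_{v,i}$. A fixed circuit $\Phi$ of size $\mathrm{poly}(L,\nu)$ computes from it the coefficients of $J_v$ modulo $q$. Hence $Z=\sum_v\Phi(a_v)$ lists the coefficients of $J$ modulo $q$.

The equations $\Psi$ state that $W$ contains the binary digits of some $K\in[0:R-1]^{L\times\nu^2}$, together with the intermediate products, and that $J(K)=0$ in $\mathbb F$. The size is $S=\mathrm{poly}(t,L,k,\log n)$, independently of $q$. The honest tags and keys give a solution.

For any tags and any $K$ in range, the entries of $\ell_v$ and $\bar\ell_v$ have absolute value at most $n\nu R$. Consequently,
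$$0\le J(K)\le nL\big(n(2L+1)^2(n\nu R)^2\big)^2 .$$
Choose $q$ larger than this bound, than $2^{k+2}nN$, and than $nN(tS)^{c_0}$. This is possible with $\log q=O(k+\log(nL))$.

Now $J(K)=0$ in $\mathbb F$ implies $J(K)=0$ in $\mathbb Z$. Every $Q_{v,i}$ then vanishes at the integer vectors $c_u-Kh_u$, so the configuration is in $\mathcal L$.

Apply Theorem 6(b). Its simulator has error at most $2nN/q\le2^{-k-1}$, and simulating $c_T$ adds at most $2^{-k-1}$. The stated sizes follow. ∎

### C. Proof of Theorem 4

We use a local system with no labels and no witnesses. Let $\chi_u\in\{0,1\}^N$ be the indicator of $\Gamma(u)$. Set $a_{u\to u}=(\chi_u,0)$, and $a_{u\to v}=(0,\chi_u)$ for $v\in\Gamma(u)$. Then
$$a_v=\Big(\chi_v,\ \sum_{u\in\Gamma(v)}\chi_u\Big).$$

Cut both halves into $M=\lceil N/\alpha\rceil$ blocks of length $\alpha$, padding with zeros. Equation $i$ says that the two $i$th blocks are orthogonal. Each inner product is an integer in $[0:n^2]$, and all of them vanish exactly when no triangle contains $v$. Apply Theorem 5 with a prime $q=\mathrm{poly}(n)$ that also exceeds $n^2$. The simulator needs only $X_T$. ∎

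### Proof of Theorem 5

*The linear proof.* We use the fully linear proof of [7]. A proof string $\pi$ consists of $w$, two vectors $\varphi_1,\varphi_2\in\mathbb F^\alpha$, and scalars $\tau_0,\tau_{M+1},\dots,\tau_{2M}$. A pair $(a,\pi)$ determines three polynomials by interpolation.

- The vector polynomial $f_1$ has degree at most $M$, with $f_1(0)=\varphi_1$ and $f_1(i)=A_i(a,w)$ for $i\in[1:M]$.
- The vector polynomial $f_2$ is defined in the same way from $\varphi_2$ and $B_i$.
- The scalar polynomial $f_3$ has degree at most $2M$, with $f_3(i)=C_i(a,w)$ for $i\in[1:M]$ and $f_3(i)=\tau_i$ for the other $i\in[0:2M]$.

Let $\rho$ be uniform on $\mathbb F\setminus[1:2M]$, and put $\Lambda(a,\pi)=(f_1(\rho),f_2(\rho),f_3(\rho))$. For fixed $\rho$ this map is affine. Denote its linear part by $\Lambda_0$. The Lagrange coefficients of $\varphi_1,\varphi_2,\tau_0$ at $\rho$ are nonzero, so $\pi\mapsto\Lambda_0(0,\pi)$ is onto $\mathbb F^{2\alpha+1}$.

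*The protocol.* For each $v$, the prover forms $\pi_v$ from $w_v$, fresh uniform $\varphi_1,\varphi_2$, and the values $\tau_i=\langle f_1(i),f_2(i)\rangle$. Since (2) holds, $f_3=\langle f_1,f_2\rangle$.

For each $u$, the prover also draws an independent uniform polynomial $H_u$ of degree less than $t$ whose coefficients are proof strings. The certificate of $v$ is $(y_v,H_v,\pi'_v)$, where
$$\pi'_v=\pi_v-\sum_{u\in\Gamma(v)}H_u(v). \tag{3}$$
Node $u$ sends $\Lambda_0(a_{u\to v},H_u(v))$ to each neighbor $v$. Node $v$ adds $\Lambda(a_{v\to v},\pi'_v)$ to the messages it receives and obtains $\Lambda(a_v,\pi_v)$. It accepts if $f_3(\rho)=\langle f_1(\rho),f_2(\rho)\rangle$. Completeness and the sizes are immediate.

*Soundness.* Arbitrary certificates define strings $\pi_v$ through (3), and hence witnesses $w_v$. If there is no solution, some $v$ violates (2). For this node, $f_3-\langle f_1,f_2\rangle$ is a nonzero polynomial of degree at most $2M$. It accepts with probability at most $2M/(q-2M)\le1/n$.

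*Simulation.* Fix the solution, $\rho$ and $H_T$. The last two are simply sampled. For $u\notin T$, the polynomial $H_u$ affects the view only through its values at the nodes of $T\cap\Gamma(u)$. There are at most $t$ such nodes, so all these values are independent and uniform. The remaining data, namely $\pi'_v$ and the messages from honest nodes to $v$, are therefore independent for different $v\in T$.

If $v\in T^\circ$, the simulator knows $a_v$ and $w_v$, and it follows the honest prover.

Otherwise $U=\Gamma(v)\setminus T$ is nonempty. Given $\pi_v$, equation (3) shows that $\pi'_v$ is uniform. Given also $\pi'_v$, the values $(H_u(v))_{u\in U}$ are uniform subject to their sum. Since $\Lambda_0(0,\cdot)$ is onto, the messages from $U$ to $v$ are also uniform subject to their sum.

That sum equals $\Lambda(a_v,\pi_v)$ minus terms known to $T$. Because $\varphi_1,\varphi_2$ are uniform, $\Lambda(a_v,\pi_v)$ is distributed as $(\xi_1,\xi_2,\langle\xi_1,\xi_2\rangle)$ with independent uniform $\xi_1,\xi_2$, and it is independent of $\pi'_v$. The simulator samples this triple, a uniform $\pi'_v$, and uniform messages with the required sum. ∎

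### Proof of Theorem 6

*The local system.* Put $\theta=\lfloor(t-1)/2\rfloor$ and $I=[1:2\theta+1]$, so that $|I|\le n$. Let $(\lambda_i)_{i\in I}$ be the nonzero Lagrange coefficients satisfying
$$\sum_{i\in I}\lambda_if(i)=f(0)\qquad\text{whenever }\deg f\le2\theta. \tag{4}$$

Node $v$ has a hidden vector $e_v\in\{0,1\}^I$ and a hidden vector $p_v$ of the same shape as $(Z,W)$. Write $p_v^Z$ for the $Z$-part of $p_v$. Let $b_v$ be the concatenation of
$$(n\,e_{v,i}-1)_{i\in I}, \tag{5}$$
$$\Big(\sum_ie_{v,i}\lambda_i\,i^j\,p_v\Big)_{j\in[1:\theta]}, \tag{6}$$
$$\sum_ie_{v,i}\lambda_i\,\Psi(p_v), \tag{7}$$
$$\sum_ie_{v,i}\lambda_i\,p_v^Z-\Phi(a_v). \tag{8}$$

The label $y_u$ consists of $c_u$ and flow data, with flow vectors of the same length as $b_u$. We use edge weights for (a) and power weights for (b). Append $\eta_{u\to v}$ to the contribution of $u$ to a neighbor $v$. Append $-\sum_{v\in\Gamma(u)}\eta_{u\to v}$ to its contribution to itself. The contributions to $v$ then sum to $(a_v,d_v)$.

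The witness $w_v$ consists of $e_v$, $p_v$ and the gate values of a fixed circuit computing $b_v$ from $(a_v,e_v,p_v)$. The equations require that $e_v$ is Boolean, that the gates are correct, and that $d_v=b_v$. This is a local system with $\alpha=1$ and $m,M=\mathrm{poly}(t,S)$. Theorem 5 applies when $c_0$ is large enough, and gives the stated sizes.

*Soundness.* Any solution of the local system has $\sum_vb_v=\sum_vd_v=0$. By (5) and $q>n$, each $i\in I$ has exactly one node $v_i$ with $e_{v_i,i}=1$.

By (6), $\sum_i\lambda_i\,i^jp_{v_i}=0$ for $j\in[1:\theta]$. In each coordinate these are $\theta$ independent equations in $2\theta+1$ unknowns. By (4), the evaluations of every polynomial of degree at most $\theta$ satisfy them. Comparing dimensions gives $p_{v_i}=P(i)$ for some vector polynomial $P$ of degree at most $\theta$.

The polynomials $\Psi(P(\cdot))$ have degree at most $2\theta$, so (7) and (4) give $\Psi(P(0))=0$. Likewise, (8) gives $P(0)^Z=\sum_v\Phi(a_v)$. Hence the sum system has a solution.

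*The prover.* Given a solution $(c_V,W)$, the prover draws a uniformly random injection $i\mapsto v_i$ from $I$ to $V$. It draws a uniform $P$ of degree at most $\theta$ with $P(0)=(\sum_v\Phi(a_v),W)$. It sets $e_{v_i}$ to the $i$th unit vector and $p_{v_i}=P(i)$, and it sets $e_v=0$, $p_v=0$ at all other nodes. By (4), $\sum_vb_v=0$.

In case (b), the prover draws $\zeta$ uniformly conditioned on being $\emptyset$-good. This is possible by Lemma 2(ii), since $G_\emptyset=G$ and $q>nN$. In both cases it then draws $g_V$ uniformly subject to $d_v=b_v$ for all $v$.

*Simulation.* Let $T$ be nonempty and admissible, with $|T|\le t$. By Theorem 5, it suffices to sample $(y_T,w_{T^\circ})$ given $(X_T,c_T)$.

The restriction of the random injection to $T^\circ$ has a law that depends only on $n$, $\theta$ and $T^\circ$. By Lemma 1, $|T^\circ|\le\theta$. The shares $P(i)$ placed in $T^\circ$ are therefore independent and uniform, whatever $P(0)$ is. So the simulator can sample $(e_v,p_v)_{v\in T^\circ}$ exactly. For $v\in T^\circ$, the vector $a_v$ is determined by $(X_T,c_T)$, and the simulator computes $w_v$ and $b_v$.

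It next draws $\zeta_T$ uniformly, in case (b). It then draws $g_T$ uniformly subject to $d_v=b_v$ for $v\in T^\circ$, and aborts if these linear equations have no solution.

By Lemma 1, $G_T$ is connected. In case (a), parts (i) and (iii) of Lemma 2 show that the simulation is exact.

In case (b), couple the prover's weights with uniform weights so that they agree whenever the uniform weights are $\emptyset$-good. If these are also $T$-good, Lemma 2(iii) shows that the real and simulated conditional laws agree. By Lemma 2(ii), this fails with probability at most $2nN/q$. ∎

### Proof of Lemma 1

Write $\kappa=\kappa(G)$. If $T^\circ=\emptyset$, the bound on its size is clear. Otherwise $T\setminus T^\circ$ separates $T^\circ$ from the nonempty set $V\setminus T$. Hence $|T^\circ|\le|T|-\kappa\le(|T|-1)/2$, because $\kappa\ge(|T|+1)/2$.

Suppose that $V\setminus T^\circ$ splits into nonempty sets $Y_1,Y_2$ with no edge of $G_T$ between them. Every node of $T\setminus T^\circ$ has a neighbor outside $T$, so both sets contain a node outside $T$. All neighbors in $G$ of a node of $Y_1\setminus T$ lie in $Y_1$. Thus $Y_1\cap T$ separates $Y_1\setminus T$ from $Y_2$, and $|Y_1\cap T|\ge\kappa$. By symmetry $|Y_2\cap T|\ge\kappa$. This contradicts $|T|\le2\kappa-1$. ∎

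### Proof of Lemma 2

The coordinates of the flow vectors can be treated separately, so we take them to be scalars.

(i) Every edge of $G_T$ has an end outside $T$, which can place any flow on it. Flows on a connected graph realize every divergence that sums to zero.

(ii) Root a spanning tree of $G_T$. Assign a tree edge with both ends outside $T$ to its child end, and any other tree edge to its end outside $T$. Each $u\notin T$ receives at most $t+1$ edges, so these can be given distinct indices $j\in[1:t+1]$.

Let $\delta_v$ be the unit vector at $v$. The variable $g_{u,j}$ acts on the divergence through the column
$$\sum_{v\in\Gamma(u)}\zeta_{u,j}^{\,v}(\delta_v-\delta_u),$$
which is supported on $V\setminus T^\circ$. Take the columns indexed by tree edges, delete the row of the root, and expand the determinant multilinearly.

Each column has its own indeterminate, and identifiers are distinct. Different choices of neighbors therefore give different monomials. The choice given by the tree has coefficient $\pm1$. So the determinant is a nonzero polynomial of degree at most $nN$. By the Schwartz–Zippel lemma [15], it vanishes with probability at most $nN/q$. When it does not vanish, these columns span all zero-sum vectors on $V\setminus T^\circ$.

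(iii) For $v\in T^\circ$, the value $d_v$ depends only on $g_T$. Fix any $g_T$ satisfying the equations at $T^\circ$, and let $d'$ be the divergence it produces alone. Then $b-d'$ sums to zero and vanishes on $T^\circ$. By goodness, $g_T$ extends to a full solution. The extensions form a coset of a fixed kernel, so their number does not depend on $g_T$. ∎

## References

[1] A. Korman, S. Kutten and D. Peleg, "Proof labeling schemes," *Distributed Computing*, vol. 22, 2010.

[2] M. Göös and J. Suomela, "Locally checkable proofs in distributed computing," *Theory of Computing*, vol. 12, 2016.

[3] A. Bick, G. Kol and R. Oshman, "Distributed zero-knowledge proofs over networks," in *Proc. SODA*, 2022.

[4] A. B. Grilo, A. Paz and M. Perry, "Distributed non-interactive zero-knowledge proofs," arXiv:2502.07594, 2025.

[5] B. Jauregui and M. Miyamoto, "Distributed statistical zero-knowledge proofs via sumcheck," arXiv:2605.14015, 2026.

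[6] D. Dolev, C. Dwork, O. Waarts and M. Yung, "Perfectly secure message transmission," *J. ACM*, vol. 40, 1993.

[7] D. Boneh, E. Boyle, H. Corrigan-Gibbs, N. Gilboa and Y. Ishai, "Zero-knowledge proofs on secret-shared data via fully linear PCPs," in *Proc. CRYPTO*, 2019.

[8] D. Chaum, "The dining cryptographers problem: Unconditional sender and recipient untraceability," *J. Cryptology*, vol. 1, 1988.

[9] A. Shamir, "How to share a secret," *Commun. ACM*, vol. 22, 1979.

[10] M. Ben-Or, S. Goldwasser and A. Wigderson, "Completeness theorems for non-cryptographic fault-tolerant distributed computation," in *Proc. STOC*, 1988.

[11] Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, "Zero-knowledge from secure multiparty computation," in *Proc. STOC*, 2007.

[12] N. Cai and R. W. Yeung, "Secure network coding on a wiretap network," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[13] S.-H. Lee and A. Khisti, "The wiretapped diamond-relay channel," arXiv:1606.05954, 2016.

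[14] W. H. Kautz and R. C. Singleton, "Nonrandom binary superimposed codes," *IEEE Trans. Inf. Theory*, vol. 10, 1964.

[15] J. T. Schwartz, "Fast probabilistic algorithms for verification of polynomial identities," *J. ACM*, vol. 27, 1980.
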